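\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Perm}{\mathfrak{P}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\prm}{\mathsf{perm}}
\newcommand{\Sums}{\mathsf{Sums}}
\newcommand{\isdef}{\mathsf{def}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\ls}{\mathsf{ls}}
\newcommand{\dll}{\mathsf{dll}}
\newcommand{\pto}[1]{\overset{#1}{\mapsto}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\half}{\tfrac12}
\newcommand{\fin}{\hfill$\triangle$}

\begin{document}

\title{Deciding Entailment in Separation Logic\\ with Permissions and Inductive Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Entailment with Permissions and Inductive Predicates}
\institute{}
\maketitle

\begin{abstract}
Permissions let several threads own parts of the same memory cell. In separation logic with permissions, two recursive data structures can therefore overlap, and even two trees can form heaps of unbounded treewidth. Entailment is known to be decidable for lists. For user-defined predicates that overlap freely, only satisfiability was known to be decidable.

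We settle the entailment problem for predicates given by local rules, which include singly and doubly linked lists, nested lists, and trees with or without parent pointers. Quantifier-free entailment is decidable over every permission model with a decidable quantifier-free theory, and it is 2-\textsc{ExpTime}-complete for fractional permissions. The proof shows that a countermodel needs very little sharing. For fractional permissions, entailment becomes undecidable if the consequent may quantify over one location, or if sharing is admitted inside the rules.
\end{abstract}

\section{Introduction}

\emph{Separation logic}~\cite{Reynolds} describes the memory of a program by splitting it into disjoint parts. Unbounded data structures are specified by inductively defined predicates. A verifier for this logic has to answer \emph{entailment} queries $\varphi\models\psi$, for instance to check that the current state meets the precondition of a call. Such queries are undecidable for arbitrary predicates~\cite{AGHKO}. They are decidable, and 2-\textsc{ExpTime}-complete, for a large class of predicates whose models have bounded treewidth~\cite{IRS,EIPhard,EIP,MPZ}.

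\emph{Permissions}~\cite{Boyland,BCOP} adapt the logic to threads that read the same data. Each cell carries an amount of ownership, typically a fraction in $(0,1]$. Any amount allows reading, and the full amount allows writing. A \emph{weak} separating conjunction $\circ$ adds up the permissions of cells that occur on both sides, whereas the usual \emph{strong} conjunction $\star$ still demands disjointness~\cite{BCHW}. Verifiers such as VeriFast~\cite{VeriFast} and Viper~\cite{Viper} combine fractional permissions with user-defined predicates, and rely on annotations to fold and unfold the latter.

\emph{Decision procedures} cover little of this combination. Demri, Lozes and Lugiez~\cite{DLL} decide entailment for a built-in list predicate. Peltier~\cite{Peltier} admits user-defined predicates and decides satisfiability. As the logic has no negation, this does not decide entailment. The obstacle is that $\circ$ destroys bounded treewidth: two trees may share their leaves in any order. To our knowledge, it has been open whether entailment is decidable for user-defined predicates that are combined freely by $\circ$, even if all of them describe trees.

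We answer this question for \emph{local} rules, in which a cell points only to itself, its children, its parent, and locations named by the query.

\paragraph{Contributions.} Our results are as follows.
\begin{itemize}
\item If a quantifier-free entailment fails, then it fails on a heap that becomes a forest once polynomially many cells are removed (Theorem~\ref{thm:unshare}).
\item Quantifier-free entailment reduces to inclusion of tree automata and satisfiability of permission constraints (Theorem~\ref{thm:main}). The reduction works for every permission model and also covers the overlapping conjunction~\cite{HV}. It extends to quantified permissions (Theorem~\ref{thm:permq}).
\item For fractional permissions, the quantifier-free problem is 2-\textsc{ExpTime}-complete (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item Entailment is undecidable if the consequent may quantify over locations. Two variables suffice in every model that allows sharing, and one suffices for fractions (Theorem~\ref{thm:exists}). For fractions, it is also undecidable if rules may use $\circ$ (Theorem~\ref{thm:weak}).
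\end{itemize}

\paragraph{Outline.} Section~\ref{sec:logic} defines the logic, and Section~\ref{sec:examples} shows which entailments arise from shared data. Section~\ref{sec:check} develops the decision procedure, whose cost is determined in Section~\ref{sec:complexity}. Section~\ref{sec:limits} treats quantifiers and richer rules. Sections~\ref{sec:related} and~\ref{sec:conclusion} cover earlier work and remaining questions. The longer proofs are in the appendix.

\begin{table}[t]
\centering
\caption{Notation.}
\begin{tabular}{l@{\qquad}l@{\qquad\qquad}l@{\qquad}l}
\hline\hline
Objects & Symbols & Objects & Symbols\\
\hline
Location variables & $x,y,u,v$ & Stacks & $s$\\
Permission variables & $z$ & Heaps & $g,h$\\
Permission terms & $t$ & Formulae & $\varphi,\psi,\chi$\\
Locations & $a,b,c,d$ & Spatial atoms & $\alpha$\\
Predicates & $p$ & Pure formulae & $\beta$\\
\hline\hline
\end{tabular}
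\end{table}

\section{Separation Logic with Permissions}\label{sec:logic}

\subsection{Permissions and Program States}

A \emph{permission model} $\Perm$ is a nonempty set with a partial operation $\oplus$ that is commutative and associative. In both laws, one side is defined iff the other is. The model may have additional constants and relations. We use the following consequence of the two laws.
\begin{enumerate}[(S)]
\item Split a finite nonempty family of permissions into nonempty groups. The sum of the family is defined iff the sums of the groups and their total are defined. In that case, the two results agree.
\end{enumerate}

\begin{example}
\emph{Fractional permissions} are the rationals in $(0,1]$, where $\oplus$ is addition and is defined if the result is at most $1$. Counting permissions~\cite{BCOP} and tree shares~\cite{DHA} are further models. There are two models with a single element. If $\oplus$ is undefined, we obtain ordinary separation logic. If it is defined, $\circ$ becomes the overlapping conjunction~\cite{HV}. \fin
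\end{example}

Let $\Loc$ be an infinite set of locations. A \emph{stack} $s$ maps location variables to $\Loc$ and permission variables to $\Perm$. A \emph{heap} $h$ has a finite set $\dom(h)\subseteq\Loc$ of \emph{cells}. Each cell $c$ has a \emph{record} $\rec_h(c)\in\Loc^*$ and a permission $\prm_h(c)\in\Perm$.

The heap $g\circ h$ is defined if every common cell $c$ has the same record in $g$ and $h$, and $\prm_g(c)\oplus\prm_h(c)$ is defined. It is the union of $g$ and $h$, with these sums on the common cells.

\subsection{Formulae}

Permission terms are built from variables, constants and $\oplus$. The \emph{permission atoms} are $\isdef(t)$, $t=t'$, and relations of $\Perm$ applied to terms. They are false if one of their terms is undefined. A \emph{pure formula} is a Boolean combination of permission atoms and equalities between location variables.

\begin{definition}
Formulae are given by the grammar
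\begin{align*}
\varphi ~\to~ & \emp \mid x\pto{t}(\vec y) \mid p(x,x',\vec y,\vec t\,) \mid \varphi\wedge\beta \mid \varphi\vee\varphi\\
& \mid \varphi\star\varphi \mid \varphi\circ\varphi \mid \exists x\colon\varphi \mid \exists z\colon\varphi~,
\end{align*}
where $\beta$ is pure. The second and third forms are the \emph{spatial atoms}. \fin
\end{definition}

The formula $\emp$ describes the empty heap. The atom $x\pto{t}(\vec y)$ describes the single cell $s(x)$ with record $s(\vec y)$ and permission $s(t)$, which must be defined. We have $(s,h)\models\varphi_1\circ\varphi_2$ iff $h=h_1\circ h_2$ with $(s,h_i)\models\varphi_i$ for $i=1,2$. For $\varphi_1\star\varphi_2$, the domains of $h_1$ and $h_2$ must also be disjoint. The other connectives have their usual meaning. We write $\varphi\models\psi$ if every model of the \emph{antecedent} $\varphi$ satisfies the \emph{consequent} $\psi$.

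Quantifiers can be moved to the front of a formula. Those of an antecedent can then be replaced by fresh free variables. We thus assume that antecedents are quantifier-free.

Choosing one side of every spatial disjunction in a quantifier-free formula yields a \emph{branch} $(A,D,\beta)$. Here $A$ is the set of remaining occurrences of spatial atoms, $D$ is the set of pairs in $A$ whose lowest common connective is $\star$, and $\beta$ is the conjunction of the remaining pure formulae.

\begin{lemma}\label{lem:branch}
Let $\chi$ be quantifier-free. Then $(s,h)\models\chi$ iff there are a branch $(A,D,\beta)$ with $s\models\beta$ and heaps $(g_\alpha)_{\alpha\in A}$ such that $(s,g_\alpha)\models\alpha$ for all $\alpha$, the heaps of each pair in $D$ have disjoint domains, and $h$ is the $\circ$-composition of all $g_\alpha$.
\end{lemma}
\begin{proof}
By induction on $\chi$, using (S) to regroup sums. \qed
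\end{proof}

\subsection{Inductive Predicates}

An entailment query comes with a finite set of rules. The arguments of a predicate are a root $x$, a parent $x'$, static locations $\vec y$, and permissions $\vec z$.

\begin{definition}\label{def:local}
A \emph{local rule} has the form
\begin{align*}
p(x,x',\vec y,\vec z)\Leftarrow{}&\exists u_1,\dots,u_r\colon\\
&\bigl(x\pto{t}(\vec v)\star p_1(u_1,x,\vec y_1,\vec z_1)\star\dots\star p_r(u_r,x,\vec y_r,\vec z_r)\bigr)\wedge\beta~,
\end{align*}
where $r\ge0$, the variables $x,x',\vec y,\vec z,\vec u$ are pairwise distinct, and
\begin{enumerate}
\item the entries of $\vec v$ are among $x,x',\vec y,\vec u$, and include every $u_i$;
\item the entries of each $\vec y_i$ are among $\vec y$, and those of each $\vec z_i$ are among $\vec z$;
\item $t$ is a term over $\vec z$, and all variables of $\beta$ are among $x,\vec v,\vec y,\vec z$. \fin
\end{enumerate}
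\end{definition}

A state satisfies a predicate atom if it satisfies a predicate-free formula obtained from the atom by finitely many unfoldings of rules. We omit the parent argument when it is unused. A points-to atom can be written as a predicate with one local rule, so we treat all spatial atoms of a query as predicate atoms.

\begin{example}
The following rules are local.
\begin{align*}
\ls(x,y,z)&\Leftarrow x\pto{z}(y)\\
\ls(x,y,z)&\Leftarrow\exists u\colon x\pto{z}(u)\star\ls(u,y,z)\\
\tree(x,z)&\Leftarrow x\pto{z}()\\
\tree(x,z)&\Leftarrow\exists u_1,u_2\colon x\pto{z}(u_1,u_2)\star\tree(u_1,z)\star\tree(u_2,z)\\
\dll(x,x',y_1,y_2,z)&\Leftarrow x\pto{z}(y_2,x')\wedge x=y_1\\
\dll(x,x',y_1,y_2,z)&\Leftarrow\exists u\colon x\pto{z}(u,x')\star\dll(u,x,y_1,y_2,z)
\end{align*}
In general, rules may be nondeterministic, and different cells of one predicate may carry different permissions. \fin
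\end{example}

It is convenient to describe an unfolding by labelling the cells. Consider an atom $\alpha=p(x_0,x_0',\vec y_0,\vec t_0)$, with the variables of the rules renamed apart. An \emph{instance} for $\alpha$ is a rule whose static location parameters are replaced by entries of $\vec y_0$ and whose permission parameters are replaced by entries of $\vec t_0$. The \emph{signature} of a predicate atom consists of its predicate, its static locations and its permissions.

\begin{definition}
A \emph{certificate} for $\alpha$ on $(s,g)$ assigns an instance $\lambda(c)$ to every cell $c$ of $g$, subject to the following conditions.
\begin{enumerate}[(C1)]
\item Some extension of $s$ maps the root $x$ of $\lambda(c)$ to $c$, maps $\vec v$ to $\rec_g(c)$, and satisfies $\beta$. The term $t$ of $\lambda(c)$ has the value $\prm_g(c)$. We say that $c$ \emph{calls} the value of $u_i$ at position $i$. If $x'$ occurs in $\vec v$, its value is the \emph{back pointer} of $c$.
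\item If $c$ calls $d$ at position $i$, then $d$ is a cell, and the head of $\lambda(d)$ has the signature of the $i$-th predicate atom in the body of $\lambda(c)$. The back pointer of $d$, if any, is $c$.
\item The location $s(x_0)$ is a cell that is never called. The head of its instance has the signature of $\alpha$, and its back pointer, if any, is $s(x_0')$. Every other cell is called exactly once, counting positions.
\item The call relation has no cycle. \fin
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
We have $(s,g)\models\alpha$ iff $\alpha$ has a certificate on $(s,g)$.
\end{lemma}
\begin{proof}
Each node of an unfolding allocates its root. These cells are distinct because rules use $\star$, so labelling each cell with the instance at its node gives a certificate. Conversely, by (C3) and (C4), the calls of a certificate form a tree on $\dom(g)$ with root $s(x_0)$. This tree is an unfolding of $\alpha$ by (C2) and (C3), and it is satisfied by (C1). \qed
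\end{proof}

\section{Entailments in Concurrent Program Verification}\label{sec:examples}

\subsection{Splitting and Joining}

Suppose that a thread owns a tree and starts two readers on it. Forking and joining the readers require the two directions of
\[
\tree(x,1)~\equiv~\tree(x,\half)\circ\tree(x,\half)~.
\]
Both hold, since the records determine which cells form the tree at $x$. Such laws depend on the predicate. The entailment
\[
\ls(x,y,\half)\circ\ls(x,y,\half)~\models~\ls(x,y,1)
\]
fails on the models of $x\pto{1}(y)\star y\pto{1/2}(y)$, where one segment stops at $y$ and the other passes through it.

\subsection{Partial Sharing}\label{sec:partial}

Now let the readers work on two versions of a persistent tree, which may have subtrees in common. Our running example asks whether they must be disjoint:
\[
\tree(x,z)\circ\tree(y,z)~\models~\tree(x,z)\star\tree(y,z)~.\tag{$\dagger$}
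\]
This holds for $z=\frac23$, since a common cell would exceed permission $1$. It fails for $z=\half$.

In the latter case, the models of the antecedent have unbounded treewidth. Take two trees whose inner nodes form two disjoint paths, and let their common leaves be the points of a square grid. If the first tree lists the points by rows and the second lists them by columns, then the heap has the grid as a minor.

\section{Entailment Checking with Permissions}\label{sec:check}

Fix quantifier-free formulae $\varphi$ and $\psi$ over local rules. Let $n$ be the number of their location variables, $k$ the number of their spatial atoms, and $\kappa$ the maximal length of a record in the rules.

\subsection{Two Observations}

There are two reasons why finite automata cannot read the models of $\varphi$: their shapes are too complicated, and their permissions range over an infinite set. We address them separately.

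\medskip\noindent
\emph{Observation 1.} Almost all sharing can be removed from a countermodel. We duplicate shared cells and divide their permissions among the copies. The antecedent remains true. The consequent remains false if we keep two common pieces for every pair of pointers that leave named cells.

\begin{example}
To refute $(\dagger)$ for $z=\half$, one common leaf is enough. Every other common leaf can be replaced by two leaves with permission $\half$. \fin
\end{example}

\noindent
\emph{Observation 2.} For a fixed stack, the permissions in all models of $\varphi$ and $\psi$ come from one finite set, which can be overapproximated syntactically. Only finitely many Boolean facts about this set matter.

\begin{example}
In $(\dagger)$, every cell has permission $z$ or $z\oplus z$. All we need to know is whether $z\oplus z$ is defined and whether it equals $z$. \fin
\end{example}

After both steps, a countermodel is a tree over a finite alphabet.

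\subsection{Removing Sharing}

Let $N\subseteq\Loc$ be finite. Its elements are \emph{named}, and all other locations are \emph{anonymous}. A heap is \emph{closed} if every anonymous location in its records is a cell. The simple undirected graph $G(h)$ has the anonymous cells of $h$ as vertices. Two distinct vertices are adjacent if one occurs in the record of the other.

\begin{definition}
Let $h$ be closed.
\begin{enumerate}
\item A \emph{port} of a named cell $a$ is a pair $e=(a,j)$ such that the $j$-th entry of $\rec_h(a)$ is anonymous.
\item The \emph{cone} $K_e$ consists of that entry and all cells reachable from it by following pointers to anonymous cells.
\item An \emph{overlap} of distinct ports $e,e'$ is a connected component of the subgraph of $G(h)$ induced by $K_e\cap K_{e'}$. \fin
\end{enumerate}
\end{definition}

Cones are connected in $G(h)$. Each cone contains all anonymous entries in the records of its cells, and so does each overlap.

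\begin{lemma}\label{lem:foot}
Let $(s,g)\models\alpha$, where the location variables of $\alpha$ have values in $N$.
\begin{enumerate}[(a)]
\item The heap $g$ is closed, and every cell is reachable from a named cell.
\item The graph $G(g)$ is a forest of degree at most $\kappa+1$.
\item Let $h$ be a closed heap that contains all cells of $g$ with the same records. Then $\dom(g)\setminus N$ is the union of the cones in $h$ of the ports of the named cells of $g$. Any two of these ports have at most one overlap.
\item Renaming the anonymous cells of $g$ injectively to anonymous locations preserves $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a certificate. Every anonymous entry in the record of $c$ is $c$ itself, its caller, or one of its at most $\kappa$ callees. The calls follow pointers and form a tree with a named root. This gives (a) and (b).

For (c), the cones lie in $\dom(g)$ because $g$ is closed. Conversely, a path from the root to an anonymous cell leaves $N$ for the last time through some port, and the cell lies in the cone of that port. The graph $G(g)$ is an induced subgraph of $G(h)$, and two connected sets in a forest have an empty or connected intersection.

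For (d), transport the certificate along the renaming. \qed
\end{proof}

By Lemma~\ref{lem:branch}, all models of $\varphi$ are closed if $N$ contains the values of its variables. The next construction gives every port a private copy of its cone and then restores a few overlaps.

\begin{definition}\label{def:unshare}
Let $h$ be closed. For each unordered pair of distinct ports, \emph{select} all overlaps if there are at most two, and any two otherwise. On the pairs $(e,c)$ with $c\in K_e$, let $\approx$ be the least equivalence such that
\[
(e,c)\approx(e',c)\quad\text{whenever $c$ lies in a selected overlap of $e$ and $e'$.}
\]
Regard the classes $[e,c]$ as distinct anonymous locations. The \emph{unshared shape} of $h$ has these classes and the named cells of $h$ as its cells, with the following records.
\begin{itemize}
\item The record of $[e,c]$ is $\rec_h(c)$ with every anonymous entry $d$ replaced by $[e,d]$.
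\item The record of a named cell $a$ is $\rec_h(a)$ with every anonymous entry $d$, say at position $j$, replaced by $[(a,j),d]$.
\end{itemize}
The \emph{folding map} $f$ fixes $N$ and sends $[e,c]$ to $c$. \fin
\end{definition}

The record of a class does not depend on the representative, since an overlap that contains $c$ also contains the anonymous entries of $\rec_h(c)$.

The two selected overlaps serve different purposes. The first shows that the cones are not disjoint, so they cannot lie on different sides of $\star$. The second shows, by Lemma~\ref{lem:foot}(c), that they cannot lie in one atom. A consequent that cannot name further cells has no way to object to any additional sharing.

\begin{example}
Let the trees in $(\dagger)$ share only leaves, all of them anonymous. Each root has two ports, and each common leaf is an overlap. At most eight leaves remain shared, however large the grid in Section~\ref{sec:partial} is. \fin
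\end{example}

\begin{theorem}\label{thm:unshare}
Let $(s,h)\models\varphi$, and let $N$ be the set of values of the $n$ location variables. There is a heap $\hat h$ with the following properties.
\begin{enumerate}
\item $(s,\hat h)\models\varphi$.
\item Let $\chi$ be quantifier-free, and let $s'$ be a stack that maps the location variables of $\chi$ into $N$. Then $(s',\hat h)\models\chi$ implies $(s',h)\models\chi$.
\item Removing at most $(n\kappa)^2$ vertices turns $G(\hat h)$ into a forest.
\end{enumerate}
\end{theorem}
\begin{proof}
We equip the unshared shape with permissions. See Appendix~\ref{app:unshare}. \qed
\end{proof}

\subsection{Finitely Many Permissions}

Call a term \emph{basic} if it is the term $t$ of an instance for some atom of $\varphi$ or $\psi$. Rules pass on permissions without adding them up, so there are finitely many basic terms. Let
\[
\Sums~=~\{\,t_1\oplus\dots\oplus t_j \mid 1\le j\le k,\ t_1,\dots,t_j\text{ basic}\,\}~.
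\]
By Lemmas~\ref{lem:branch} and~\ref{lem:cert}, every permission in a model of $\varphi$ or $\psi$ is the value of a term in $\Sums$. Batz et al.~\cite{Batz} use a finite syntactic overapproximation of this kind to turn entailments between probability-valued formulae into Boolean ones. Our values depend on the stack, so we also distinguish cases.

Let $Y$ consist of the $n$ location variables and $(n\kappa)^2$ fresh ones. The latter will denote the vertices removed in Theorem~\ref{thm:unshare}.

\begin{definition}
A \emph{case} $\theta$ consists of a partition of $Y$ and a truth value for
\begin{itemize}
\item all atoms $\isdef(t)$ and $t=t'$ with $t,t'\in\Sums$, and
\item all permission atoms in $\varphi$, in $\psi$, and in the instances for their atoms.
\end{itemize}
We write $s\models\theta$ if $s$ yields these truth values, and two variables in $Y$ have the same value exactly when they lie in the same block. \fin
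\end{definition}

Every stack satisfies exactly one case. Whether a case is satisfiable is a quantifier-free satisfiability query over $\Perm$.

\subsection{From Formulae to Tree Automata}

Fix a case $\theta$ and let $C$ be its set of blocks. For $s\models\theta$, we identify $C$ with the set of locations $s(Y)$. We store the cells in $C$ at the root of a tree and the remaining forest below it. Pointers from $C$ into the forest are represented by \emph{marks}, taken from a set of size $|Y|\kappa$.

\begin{definition}
A \emph{code} for $\theta$ is a finite ordered tree in which each node has at most $\rho=\max\{|Y|\kappa,\,k(\kappa+1)\}$ children. Its letters contain records of length at most $\kappa$ and terms in $\Sums$ that are defined according to $\theta$.
\begin{itemize}
\item For each $a\in C$, the root letter either declares $a$ unallocated, or gives a term and a record whose entries are marks or elements of $C$.
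\item Every other node has a term, at most one mark, and a record. Each entry is an element of $C$, $\mathsf{self}$, $\mathsf{up}$, or $\mathsf{child}_i$ for one of its children. Children of the root do not use $\mathsf{up}$.
\item Each mark used in the root letter occurs on exactly one node. No other mark occurs.
\end{itemize}
For $s\models\theta$, a code $\tau$ denotes a heap $h_{s,\tau}$. Its cells are the allocated elements of $C$ and the non-root nodes, viewed as distinct locations outside $C$. A mark points to the node that carries it, $\mathsf{up}$ points to the parent node, and terms are evaluated in $s$. \fin
\end{definition}

\begin{lemma}\label{lem:code}
If $\varphi\not\models\psi$, then there are a case $\theta$, a stack $s\models\theta$, and a code $\tau$ for $\theta$ such that $(s,h_{s,\tau})$ is a countermodel. The terms in $\tau$ can be chosen to mention only variables of $\varphi$.
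\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:unshare} to a countermodel. Then $(s,\hat h)$ is again a countermodel. Choose the values of the fresh variables so that they include the removed vertices, and let $\theta$ be the case of $s$. The cells outside $C=s(Y)$ form a forest.

Decompose $\hat h$ according to Lemma~\ref{lem:branch}. Each edge of the forest belongs to the heap of one of at most $k$ atoms. By Lemma~\ref{lem:foot}(b), the degree is at most $k(\kappa+1)$. By Lemma~\ref{lem:foot}(a), every component contains an entry of the record of a cell in $C$. Hence there are at most $|Y|\kappa$ components. Root each of them anywhere and attach it to a new root. Give distinct marks to the targets of pointers that leave $C$. Label each cell with the sum of the basic terms that the atoms of $\varphi$ contribute to it. \qed
\end{proof}

An automaton can now guess a branch of a formula and one certificate for each of its atoms. The only condition that is not local is (C4). However, a long cycle must pass through $C$, which a small counter rules out.

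\begin{theorem}\label{thm:automaton}
For each case $\theta$ and each $\chi\in\{\varphi,\psi\}$, one can construct in exponential time a nondeterministic tree automaton $\Aut^\theta_\chi$ that accepts only codes for $\theta$ and satisfies, for all $s\models\theta$ and all such codes $\tau$,
\[
\tau\in L(\Aut^\theta_\chi)\qquad\text{iff}\qquad(s,h_{s,\tau})\models\chi~.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:automaton}. \qed
\end{proof}

Putting the pieces together gives the decision procedure.

\begin{theorem}\label{thm:main}
For quantifier-free formulae $\varphi,\psi$ over local rules,
\[
\varphi\models\psi\qquad\text{iff}\qquad L(\Aut^\theta_\varphi)\subseteq L(\Aut^\theta_\psi)\ \text{ for all satisfiable cases }\theta~.
\]
In particular, entailment is decidable if quantifier-free satisfiability over $\Perm$ is.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:automaton}, a code that violates an inclusion denotes a countermodel for any $s\models\theta$. Conversely, if there is a countermodel, then Lemma~\ref{lem:code} provides a code that violates an inclusion. Inclusion of tree automata is decidable~\cite{TATA}. \qed
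\end{proof}

The assumption on $\Perm$ is necessary, since $\beta$ is unsatisfiable iff $\emp\wedge\beta\models\emp\wedge x\neq x$.

\section{Complexity}\label{sec:complexity}

Let $\ell$ be the total size of $\varphi$, $\psi$ and the rules. There are $\ell^{O(\ell)}$ instances, so $|\Sums|\le2^{\mathrm{poly}(\ell)}$. Each case thus has exponential size, and there are doubly exponentially many cases. Each of them requires one satisfiability query and one inclusion test. The automata have exponential size and polynomial rank. The subset construction therefore decides inclusion in doubly exponential time.

\begin{theorem}\label{thm:upper}
If quantifier-free satisfiability over $\Perm$ is in \textsc{ExpTime}, then quantifier-free entailment over local rules is in 2-\textsc{ExpTime}. This applies to fractional permissions and to all finite permission models.
\end{theorem}
\begin{proof}
The bound follows from Theorem~\ref{thm:main} and the preceding count. Constraints on fractions are formulae of linear rational arithmetic, in which $\isdef(t)$ reads $t\le1$. Their satisfiability is in NP, as is satisfiability over a fixed finite model. \qed
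\end{proof}

The bound is optimal. As in the hardness proof for the bounded-treewidth fragment~\cite{EIPhard}, parameters can store the bits of a tape position. We verify that local rules suffice for this.

\begin{theorem}\label{thm:lower}
Over every permission model, quantifier-free entailment over local rules is 2-\textsc{ExpTime}-hard, even without $\circ$.
\end{theorem}
\begin{proof}
By simulating alternating exponential space. See Appendix~\ref{app:lower}. \qed
\end{proof}

\section{Quantifiers and Richer Rules}\label{sec:limits}

Theorem~\ref{thm:main} restricts both the consequent and the rules. Table~\ref{tab:results} shows what happens when the restrictions are relaxed.

\begin{table}[t]
\centering
\caption{Entailment with fractional permissions.}\label{tab:results}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline\hline
Rules & Quantifiers in $\psi$ & Status & Reference\\
\hline
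local & none & 2-\textsc{ExpTime}-complete & Thms.~\ref{thm:upper}, \ref{thm:lower}\\
local & permissions & decidable & Thm.~\ref{thm:permq}\\
local & one location & undecidable & Thm.~\ref{thm:exists}\\
local, with $\circ$ for $\star$ & none & undecidable & Thm.~\ref{thm:weak}\\
bounded treewidth & none & undecidable & Remark~\ref{rem:btw}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Quantified Permissions}

A reader usually needs \emph{some} permission, as in $\exists z\colon\tree(x,z)$. Theorem~\ref{thm:unshare} covers such consequents because $\hat h$ does not depend on the value of $z$.

\begin{theorem}\label{thm:permq}
Suppose that the $\exists^*\forall^*$ theory of $\Perm$ is decidable, as it is for fractions. Then entailment over local rules is decidable for consequents that quantify only over permissions.
\end{theorem}
\begin{proof}
Write the consequent as $\exists\vec z\colon\psi$, where $\psi$ is quantifier-free and $\vec z$ does not occur in $\varphi$. Let $\vec z\,'$ be the other permission variables. We form cases for $\varphi$ and $\psi$, and read their truth values as conjunctions of literals. We claim that the entailment fails iff there are a case $\theta_0$ and a set $\Theta$ of cases, all with the same partition, such that
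\begin{enumerate}[(i)]
\item $\exists\vec z\,'\colon\bigl((\exists\vec z\colon\theta_0)\wedge\forall\vec z\colon\bigvee_{\theta\in\Theta}\theta\bigr)$ holds in $\Perm$, and
\item some code that does not mention $\vec z$ lies in $L(\Aut_\varphi^{\theta_0})\setminus\bigcup_{\theta\in\Theta}L(\Aut_\psi^\theta)$.
\end{enumerate}
Both conditions are decidable, and there are finitely many choices.

Let $(s,h)$ be a countermodel. By Theorem~\ref{thm:unshare}(2), applied to every value of $\vec z$, so is $(s,\hat h)$. Encode it as in Lemma~\ref{lem:code}. Let $\theta_0$ be the case of $s$, and let $\Theta$ contain the cases obtained by changing $\vec z$. Then (i) and (ii) hold.

Conversely, take a stack with the given partition that witnesses (i). The code in (ii) denotes the same heap for all values of $\vec z$. By Theorem~\ref{thm:automaton}, this heap satisfies $\varphi$ and violates $\psi$ for each of them. \qed
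\end{proof}

\subsection{Quantified Locations}

Without sharing, local rules belong to the bounded-treewidth fragment, where consequents may quantify over locations~\cite{IRS}. With sharing, a quantified variable can name a common cell and ask where it lies in each of two structures. The consequent can then describe all heaps in which the structures are \emph{not} aligned. The remaining heaps encode solutions of Post's correspondence problem.

\begin{theorem}\label{thm:exists}
Entailment over local rules is undecidable in each of the following settings, where $\alpha_1,\alpha_2$ are predicate atoms.
\begin{enumerate}
\item The operation $\oplus$ is defined for at least one pair of permissions, and the consequent has the form $\exists y_1,y_2\colon\alpha_1\circ\alpha_2$.
\item Permissions are fractional, and the consequent has the form $\exists y\colon\alpha_1\circ\alpha_2$.
\end{enumerate}
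\end{theorem}
\begin{proof}
See Appendix~\ref{app:exists}. \qed
\end{proof}

\subsection{Richer Rules}

If rules use $\circ$, one unfolding can visit a cell arbitrarily often. Observation~2 then fails, and the permission of that cell acts as a counter.

\begin{theorem}\label{thm:weak}
If $\star$ is replaced by $\circ$ in Definition~\ref{def:local}, then quantifier-free entailment with fractional permissions is undecidable.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:weak}. \qed
\end{proof}

\begin{remark}[Bounded-treewidth rules]\label{rem:btw}
Satisfiability with permissions is undecidable for general rules~\cite{Peltier}. The rules of~\cite{IRS} already suffice, as they define trees with linked leaves. Take two grammars in Chomsky normal form. Translate productions $A\to BC$ and $A\to\sigma$ into
\begin{align*}
p_A(x,l,r)&\Leftarrow\exists u_1,u_2,w\colon x\pto{1/2}(u_1,u_2)\star p_B(u_1,l,w)\star p_C(u_2,w,r)~,\\
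p_A(x,l,r)&\Leftarrow x\pto{1/2}(l)\star p_\sigma(l,r)~,\qquad\text{with}\quad p_\sigma(l,r)\Leftarrow l\pto{1/2}(y_\sigma,r)~.
\end{align*}
Here the $y_\sigma$ are further parameters, required to be distinct. For the start symbols $S_1,S_2$, consider $(p_{S_1}(x_1,l,r)\circ p_{S_2}(x_2,l,r))\star r\pto{1}()$. Both atoms parse the word on the list from $l$ to $r$. The formula is thus satisfiable iff the two languages intersect, which is undecidable. \fin
\end{remark}

\section{Related Work}\label{sec:related}

\paragraph{Logics with permissions.}
Fractional permissions are due to Boyland~\cite{Boyland}. Bornat et al.~\cite{BCOP} brought them to separation logic and pointed out that they permit unintended sharing in trees. Le and Hobor~\cite{LH} and Brotherston et al.~\cite{BCHW} give proof rules for splitting and recombining recursive predicates. We follow the latter in using both conjunctions.

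\paragraph{Decision procedures with permissions.}
The closest works are~\cite{DLL} and~\cite{Peltier}. Demri et al.~\cite{DLL} separate reasoning about shapes from reasoning about permissions, as our cases do. They show that entailment with list segments is coNP-complete for the usual permission models. Peltier~\cite{Peltier} shows that satisfiability is \textsc{ExpTime}-complete for a restricted class of user-defined rules, provided that permission constraints can be solved in exponential time. Lee and Nakazawa~\cite{LN} decide entailment in a subsystem of~\cite{BCHW} that is restricted so that normalization eliminates the permissions. In Theorem~\ref{thm:main}, $\circ$ and $\star$ may be nested arbitrarily, and structures may share any number of unnamed parts.

\paragraph{Inductive predicates without permissions.}
The bounded-treewidth fragment is due to Iosif et al.~\cite{IRS}, and its complexity was determined in~\cite{EIPhard,EIP,MPZ}. Our rules are modelled on the local systems of Iosif, Rogalewicz and Vojnar~\cite{IRV}, who also reduce entailment to inclusion of tree automata. These results rely on all models of the antecedent being tree-like. Theorem~\ref{thm:unshare} provides one tree-like countermodel in a setting where they are not.

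\section{Discussion and Conclusion}\label{sec:conclusion}

Quantifier-free entailment over local rules remains decidable when data structures share cells through permissions. For fractions, it has the same complexity as without sharing. The reason is that a quantifier-free consequent can only object to sharing that already shows in two overlaps per pair of cones. One quantified location removes this limitation and makes the problem undecidable.

Some finer questions remain. We have not determined the complexity of the problem in Theorem~\ref{thm:permq}. The proof of Theorem~\ref{thm:weak} needs a permission variable, so it leaves open rules with $\circ$ and constant fractions. Finally, structures with pointers to distant unnamed ancestors, such as nested cyclic lists, lie between our rules and those of Remark~\ref{rem:btw}.

\appendix

\section{Appendix to Section~\ref{sec:check}}

\subsection{Proof of Theorem~\ref{thm:unshare}}\label{app:unshare}

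Consider the unshared shape of $h$ and its folding map $f$. By construction, $f$ maps the record of a cell to the record of its image, and it maps anonymous cells to anonymous cells. The shape is closed and has the same ports as $h$. Its cones are
\[
\hat K_e=\{[e,c]\mid c\in K_e\}~,
\]
and $f$ is a bijection from $\hat K_e$ to $K_e$.

\medskip\noindent
\emph{Property 1.} Take a branch of $\varphi$ and heaps $g_\alpha$ as in Lemma~\ref{lem:branch}. Let $E_\alpha$ be the set of ports of the named cells of $g_\alpha$, and put
\[
F_\alpha=(\dom(g_\alpha)\cap N)\cup\bigcup_{e\in E_\alpha}\hat K_e~.
\]
By Lemma~\ref{lem:foot}(c), $f$ maps $F_\alpha$ onto $\dom(g_\alpha)$. It is also injective on $F_\alpha$. Indeed, let $c\in K_e\cap K_{e'}$ for distinct $e,e'\in E_\alpha$. These ports have only one overlap, which is therefore selected, so $[e,c]=[e',c]$.

Let $\hat g_\alpha$ have the domain $F_\alpha$, the records of the unshared shape, and the permission $\prm_{g_\alpha}(f(d))$ at each cell $d$. This heap is a renaming of $g_\alpha$, so it satisfies $\alpha$ by Lemma~\ref{lem:foot}(d).

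The permissions that the heaps $\hat g_\alpha$ assign to $d$ form a subfamily of those that the heaps $g_\alpha$ assign to $f(d)$. By (S), the composition $\hat h$ of all $\hat g_\alpha$ is defined. Every named cell belongs to some $g_\alpha$, so $\hat h$ contains all cells of the unshared shape. If $g_\alpha$ and $g_{\alpha'}$ have disjoint domains, then $F_\alpha$ and $F_{\alpha'}$ are disjoint. Lemma~\ref{lem:branch} gives $(s,\hat h)\models\varphi$.

Each $\alpha$ with $c\in\dom(g_\alpha)$ contributes its permission to exactly one preimage of $c$. By (S), we obtain for all $c\in\dom(h)$
\begin{equation}\label{eq:push}
\prm_h(c)=\bigoplus_{d\in f^{-1}(c)}\prm_{\hat h}(d)~.
\end{equation}

\noindent
\emph{Property 2.} Let $(s',\hat h)\models\chi$. Take a branch $(A,D,\beta)$ of $\chi$ and heaps $\hat h_\alpha$ as in Lemma~\ref{lem:branch}. By Lemma~\ref{lem:foot}(c), applied within $\hat h$, the anonymous cells of each $\hat h_\alpha$ form the union of the cones $\hat K_e$ of the ports of its named cells. We prove two claims.

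\smallskip
\emph{The map $f$ is injective on each $\dom(\hat h_\alpha)$.} Otherwise, $[e,c]\ne[e',c]$ for some $c\in K_e\cap K_{e'}$, where $e\neq e'$ are ports of named cells of $\hat h_\alpha$. The overlap of $e,e'$ that contains $c$ was then not selected. Hence two other overlaps $O_1,O_2$ were. Choose $c_1\in O_1$ and $c_2\in O_2$. Both $[e,c_1]$ and $[e,c_2]$ lie in $\hat K_e\cap\hat K_{e'}$, and this set is connected by Lemma~\ref{lem:foot}(c). Applying $f$ to a connecting path gives a walk from $c_1$ to $c_2$ within $K_e\cap K_{e'}$. This contradicts $O_1\ne O_2$.

\smallskip
\emph{If $\hat h_\alpha$ and $\hat h_{\alpha'}$ have disjoint domains, then their images under $f$ are disjoint.} A named cell is its only preimage, so it cannot lie in both images. Suppose that an anonymous cell does. Then $K_e\cap K_{e'}\ne\emptyset$ for some cones $\hat K_e\subseteq\dom(\hat h_\alpha)$ and $\hat K_{e'}\subseteq\dom(\hat h_{\alpha'})$. Either $e=e'$, or some overlap of $e,e'$ was selected. In both cases $\hat K_e$ meets $\hat K_{e'}$, a contradiction.

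\smallskip
By the first claim and Lemma~\ref{lem:foot}(d), renaming $\hat h_\alpha$ along $f$ gives a heap $h_\alpha$ with $(s',h_\alpha)\models\alpha$. Its records are those of $h$. By the second claim, these heaps respect $D$. They cover $\dom(h)$, because $f$ maps $\dom(\hat h)$ onto it. Finally, \eqref{eq:push} and (S) yield
\[
\prm_h(c)=\bigoplus_{d\in f^{-1}(c)}\ \bigoplus_{\alpha\colon d\in\dom(\hat h_\alpha)}\prm_{\hat h_\alpha}(d)
=\bigoplus_{\alpha\colon c\in\dom(h_\alpha)}\prm_{h_\alpha}(c)~.
\]
So $h$ is the composition of the $h_\alpha$, and $(s',h)\models\chi$.

\medskip\noindent
\emph{Property 3.} We count cycles as for graph foldings~\cite{Stallings}. The \emph{cycle rank} of a simple graph is its number of edges, minus its number of vertices, plus its number of components. Suppose that we identify two nonadjacent vertices and merge parallel edges. This increases the rank by at most one. If the vertices have a common neighbour, then an edge disappears as well, and the rank does not increase.

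Each cone lies in some $g_\alpha$ and thus induces a tree. The graph $G(\hat h)$ is the quotient by $\approx$ of the disjoint union of these trees, which has rank $0$. Identified vertices have the same image under $f$, so they are never adjacent.

Process the selected overlaps one at a time. For an overlap of $e,e'$, list its cells so that each, except the first, is adjacent to an earlier one. Identify $(e,c)$ with $(e',c)$ in this order. In every step after the first, the two vertices are already equal or have a common neighbour. Each selected overlap therefore adds at most one to the rank.

There are at most $n\kappa$ ports, so the final rank is at most $2\binom{n\kappa}{2}\le(n\kappa)^2$. Take a spanning forest and remove one endpoint of each edge outside it. \qed

\subsection{Proof of Theorem~\ref{thm:automaton}}\label{app:automaton}

There are at most exponentially many branches of $\chi$, and $\theta$ determines the truth of their pure formulae. We build an automaton for each branch $(A,D,\beta)$ with $\beta$ true, and take the union.

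\medskip\noindent
\emph{Labellings.} A \emph{label} of a cell $c$ consists of a set $A_c\subseteq A$ and, for each $\alpha\in A_c$, an instance for $\alpha$ and a \emph{level} in $\{0,\dots,|C|\}$. A labelling of all cells of $h_{s,\tau}$ is \emph{good} if the following conditions hold.
\begin{enumerate}[(L1)]
\item Each $A_c$ is nonempty and contains no pair from $D$. According to $\theta$, the sum of the terms of the instances at $c$ equals the term that $\tau$ gives to $c$.
\item For each $\alpha$, the instances on $\{c\mid\alpha\in A_c\}$ satisfy (C1)--(C3), apart from the requirement on $\prm_g(c)$.
\item For each $\alpha$, no cell calls itself and no two cells call each other. Levels do not decrease along calls, and they increase along calls to cells in $C$.
\end{enumerate}

A good labelling exists iff $h_{s,\tau}$ decomposes for this branch as in Lemma~\ref{lem:branch}. Given a decomposition, take certificates by Lemma~\ref{lem:cert}. Let the level of $c$ be the number of cells in $C$ on the call path from the root of the atom to $c$. This labelling is good.

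Conversely, take a good labelling. Let $g_\alpha$ consist of the cells $c$ with $\alpha\in A_c$, with the permissions given by their instances. By (L1) and (S), these heaps are defined, respect $D$, and compose to $h_{s,\tau}$. It remains to check (C4). The levels exclude cycles through $C$, and (L3) excludes cycles of length one or two. A longer simple cycle outside $C$ would be a cycle in the tree $\tau$.

\medskip\noindent
\emph{The automaton.} The state at a non-root node $c$ stores
\begin{enumerate}[(i)]
\item the root letter and the labels of the cells in $C$;
\item the letter and the label of $c$;
\item the set of atoms for which $c$ is called by its parent node, which is empty if that node is the root;
\item the set of marks in the subtree of $c$;
\item the set of pairs $(\alpha,a)\in A\times C$ such that this subtree calls $a$ for $\alpha$.
\end{enumerate}
A transition at $c$ relates its state to those of its children. It checks that (i) is the same in all of them and that (ii) contains the letter being read. It computes (iv) and (v), and rejects if a mark or a call to some $a\in C$ for the same atom occurs twice.

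The transition also checks (L1) and the relevant part of (C1) at $c$. This is possible because distinct symbols in a record denote distinct locations, and $\theta$ determines all permission atoms involved. Next, it checks (C2) and (L3) for all calls, in either direction, between $c$ and itself, a child, or an element of $C$. Both ends of such a call are described in the states. A call or back pointer from $C$ to $c$ is recognized by the mark of $c$.

Finally, the transition verifies (iii) for the children, rejecting repeated calls. It then counts the calls that $c$ receives from its parent, its children and $C$. There must be exactly one for each $\alpha\in A_c$.

The transition at the root compares (i) with the root letter. It checks that its children have empty sets (iii) and do not use $\mathsf{up}$, and that their sets (iv) partition the marks in use. It checks (L1) and (C1) for the cells in $C$, and (C2) and (L3) for the calls from $C$ to $C$. Using these calls and the sets (v), it checks (C3) on $C$, which contains the root of every atom.

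Thus every condition on codes and on good labellings is checked at some node. Conversely, a good labelling of a code determines an accepting run. There are $2^{\mathrm{poly}(\ell)}$ letters and states, and the rank $\rho$ is polynomial. Hence all transitions can be listed in exponential time. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Alternating exponential space equals 2-\textsc{ExpTime}~\cite{CKS}. Fix a machine for a complete language, in which every existential or universal configuration has two successors, numbered $0$ and $1$. On input $w$, configurations are words of length $2^m-1$ over an alphabet $\Gamma$, with $m$ polynomial in $|w|$. Exactly one letter carries the state, and the head never leaves the word. Each letter of the $b$-th successor is a function $\mathit{next}_b(\gamma_1,\gamma_2,\gamma_3)$ of the old letter $\gamma_2$ and its neighbours. At the ends of the word, a neighbour is one of the separators below.

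\medskip\noindent
\emph{Computation trees.} We use the unary letters $\Gamma$ and five \emph{separators}: the unary $\$,\#_0,\#_1$, the binary $\#_\forall$, and the leaf $\#_{\mathrm{acc}}$. Let $R$ be the set of finite trees of the following form. The root is $\$$. Each child of a separator starts a block of letters from $\Gamma$ with exactly one state. The block is followed by $\#_0$ or $\#_1$ if the state is existential, by $\#_\forall$ if it is universal, and by $\#_{\mathrm{acc}}$ if it is accepting. Rejecting states do not occur. The first block is the initial configuration on $w$, with any number of trailing blanks. A top-down automaton of polynomial size recognizes $R$.

A \emph{fault} on a path is one of the following.
\begin{itemize}
\item Two consecutive separators have a distance other than $2^m$.
\item There are consecutive letters $\gamma_1\gamma_2\gamma_3$ with $\gamma_2\in\Gamma$ such that the path continues for $2^m$ steps after $\gamma_2$ and then has a letter other than $\mathit{next}_b(\gamma_1,\gamma_2,\gamma_3)$. Here $b$ is the index of the first separator after $\gamma_2$, or the direction taken if that separator is $\#_\forall$.
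\end{itemize}
By induction along the paths, the trees in $R$ without faults are exactly the accepting computation trees. A top-down automaton with polynomially many states and an $m$-bit counter recognizes the trees with a fault. It guesses the path and the start of the fault, remembers $\gamma_1\gamma_2\gamma_3$ and $b$, and counts steps. It accepts all subtrees off the path. The counter starts at zero and is only incremented or tested for its maximal value.

\medskip\noindent
\emph{Rules.} Use a static parameter $y_\sigma$ for each letter $\sigma$, and parameters $o,\iota$ for the bits zero and one. Each state $q$ of either automaton becomes a predicate $p_q$. A transition from $q$ on $\sigma$ to $(q_1,\dots,q_r)$ becomes
\[
p_q(x,\ldots)\Leftarrow\exists\vec u\colon x\pto{z}(y_\sigma,u_1,\dots,u_r)\star p_{q_1}(u_1,\ldots)\star\dots\star p_{q_r}(u_r,\ldots)~.
\]
The counter is held in further static parameters $b_1,\dots,b_m$. Tests become pure constraints. An increment becomes $m$ rules. The $j$-th requires $b_1=\dots=b_{j-1}=\iota$ and $b_j=o$, and passes on $(o,\dots,o,\iota,b_{j+1},\dots,b_m)$. All these rules are local.

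The antecedent is the predicate for $R$ at $x$, together with the constraint that all $y_\sigma$, $o$ and $\iota$ are distinct. Its models store a tree of $R$ with permission $z$, and every tree of $R$ occurs. The consequent is the predicate for faults at $x$ with counter $(o,\dots,o)$. On such a model, it holds iff the tree has a fault. So the entailment holds iff $w$ is rejected. \qed

\section{Appendix to Section~\ref{sec:limits}}

Both proofs reduce from Post's correspondence problem~\cite{Post}. An instance consists of disjoint alphabets $I,\Sigma$ and two morphisms $\mu_1,\mu_2\colon I^+\to\Sigma^+$. It is undecidable whether there is a \emph{solution}, that is, a word $w\in I^+$ with $\mu_1(w)=\mu_2(w)$. We represent letters $\sigma$ by static parameters $y_\sigma$, which the antecedent requires to be distinct.

\subsection{Proof of Theorem~\ref{thm:exists}}\label{app:exists}

We use letters of two \emph{kinds}, namely $I\cup\{\vdash_I,\dashv_I\}$ and $\Sigma\cup\{\vdash_\Sigma,\dashv_\Sigma\}$. For $j=1,2$, consider the regular language
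\[
L_j~=~{\vdash_I}\,{\vdash_\Sigma}\;\{\,i\,\mu_j(i)\mid i\in I\,\}^+\;{\dashv_I}\,{\dashv_\Sigma}~.
\]
There is a solution iff some word of $L_1$ and some word of $L_2$ have the same projection to each kind.

\medskip\noindent
\emph{Combs.} A \emph{comb} at $a_1$ for a word $\sigma_1\cdots\sigma_m$ consists of $2m$ distinct cells: a \emph{spine} $a_1,\dots,a_m$ and \emph{teeth} $b_1,\dots,b_m$. Their records are
\[
\rec(a_i)=(b_i,a_{i+1})\ \text{ for }i<m,\qquad\rec(a_m)=(b_m),\qquad\rec(b_i)=(s(y_{\sigma_i}))~.
\]
The records of a heap determine at most one comb at any location.

Every regular set of nonempty words yields a local predicate for the corresponding combs with permission $z$. A transition of a word automaton from $q$ to $q'$ on $\sigma$ becomes
\[
p_q(x,\ldots)\Leftarrow\exists u,u'\colon x\pto{z}(u,u')\star p_\sigma(u,\ldots)\star p_{q'}(u',\ldots)~,
\]
where $p_\sigma(x,\ldots)\Leftarrow x\pto{z}(y_\sigma)$. If $q'$ is final, we add the same rule without $u'$ and $p_{q'}$. Using constraints $u=y$ and $u\ne y$, the automaton can also observe which tooth, if any, equals a static parameter $y$. Using several versions of $p_\sigma$, it can choose the permission of each tooth from a finite set.

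Let $\mathsf{comb}_j(x_j,z_j)$ describe the combs at $x_j$ for words of $L_j$ with permission $z_j$. The antecedent is
\[
\mathsf{comb}_1(x_1,z_1)\circ\mathsf{comb}_2(x_2,z_2)~,
\]
together with the distinctness constraints. A pair $(b,b')$ is a \emph{link} of a comb if $b$ is a tooth and $b'$ is the next tooth of the same kind. A model of the antecedent is \emph{aligned} if every link of the first comb is a link of the second.

An aligned model exists iff there is a solution. Given a solution, build two combs with disjoint spines that share, for each kind and each $i$, their $i$-th tooth of that kind. This is an aligned model whenever $z_1\oplus z_2$ is defined. Conversely, take an aligned model and fix a kind. The teeth of that kind in the first comb are consecutive teeth of that kind in the second. They carry the same letters in both, because shared cells have one record. They start with $\vdash$ and end with $\dashv$, so they are all teeth of that kind in the second comb. Hence the projections agree.

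It remains to give consequents that hold in a model of the antecedent iff it is not aligned.

\medskip\noindent
\emph{Setting 1.} Let $\alpha_1$ describe the combs at $x_1$ with permission $z_1$ that have the link $(y_1,y_2)$. Let $\alpha_2$ describe the combs at $x_2$ with permission $z_2$ that do not. Both conditions are regular in the above sense. In a model of the antecedent, the atoms can only use the two given combs, and these compose to the whole heap. So $\exists y_1,y_2\colon\alpha_1\circ\alpha_2$ holds iff the model is not aligned.

\medskip\noindent
\emph{Setting 2.} Put $z_1=z_2=\half$. We replace the second variable by a transfer of permission. The atoms $\alpha_1$ and $\alpha_2$ describe combs at $x_1$ and $x_2$, respectively. All cells have permission $\half$ unless stated otherwise. Each atom has two modes.
\begin{enumerate}[(a)]
\item For $\alpha_1$, the location $y$ is a tooth. For $\alpha_2$, it is not a tooth.
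\item For $\alpha_1$, exactly one tooth $b$ has permission $\frac14$, and $(y,b)$ is a link. For $\alpha_2$, exactly one tooth $b$ has permission $\frac34$, and $(y,b)$ is not a link.
\end{enumerate}
Again the atoms must use the two given combs. Their permissions add up to those of the model iff both use mode (a), or both use mode (b) with the same cell $b$.

In mode (b), the model is not aligned by definition. In mode (a), it is not aligned either, because every tooth of the first comb occurs in one of its links. Conversely, let $(b,b')$ be a link of the first comb only. If $b'$ is a tooth of the second comb, use mode (b) with $y=b$ and the distinguished tooth $b'$. Otherwise, use mode (a) with $y=b'$.

In both settings, the entailment holds iff there is no solution. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}\label{app:weak}

We first recognize the non-solutions by a word automaton with integer weights. This is a standard construction, cf.~\cite{HH}. Let $\$$ be a new letter. A word $w$ is not a solution iff $\mu_1(w)\$$ and $\mu_2(w)\$$ differ at a common position.

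The automaton guesses one position in each of these two words and remembers the letters found there. On reading $i\in I$, it adds the number of letters of this occurrence of $\mu_1(i)$ that precede the first position. It subtracts the corresponding number for $\mu_2(i)$ and the second position. A position that has not been chosen by the end is that of $\$$. A state is final if the two letters differ. The weight of a run is the difference of the two positions. So $w$ has an accepting run of weight $0$ iff it is not a solution. All transition weights lie in $[-K,K]$, where $K\ge1$ is the maximal length of a word $\mu_j(i)$.

Let $\mathsf{sink}(x,z)\Leftarrow x\pto{z}()$. A transition from $q$ to $q'$ on $i$ with weight $d$ becomes the following rule, where $r=K+d$:
\begin{align*}
p_q(x,y,\ldots,z)\Leftarrow{}&\exists u_1,\dots,u_r,u\colon
\Bigl(x\pto{z}(y_i,u_1,\dots,u_r,\underbrace{y,\dots,y}_{2K-r},u)\\
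&\quad\circ\mathsf{sink}(u_1,z)\circ\dots\circ\mathsf{sink}(u_r,z)\\
&\quad\circ p_{q'}(u,y,\ldots,z)\Bigr)\wedge u_1=y\wedge\dots\wedge u_r=y~.
\end{align*}
If $q'$ is final, we add the same rule without $u$ and $p_{q'}$. The consequent is the predicate of the initial state. The antecedent is obtained in the same way from the one-state automaton that accepts all words with all weights $0$.

In a model of the antecedent, the unfolding follows a list from $x$ until it meets the shorter record of a last cell. No cell repeats, since the list would otherwise be cyclic and never reach such a record. The cell $y$ is not on the list, because its record is empty. The model thus consists of a list for some $w\in I^+$, with permission $z$ on each cell, and of the cell $y$, with permission $K|w|\cdot z$. Every $w\in I^+$ occurs, for instance with $z=1/(K|w|)$.

On this heap, an unfolding of the consequent follows the same list and corresponds to an accepting run on $w$. If the run has weight $W$, the unfolding claims $z$ on each list cell and $(K|w|+W)\cdot z$ on $y$. It describes the heap iff $W=0$. Hence the entailment holds iff there is no solution. \qed

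\end{document}
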